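\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cV{\mathcal{V}}
\newcommand\cS{\mathcal{S}}
\newcommand\sA{\mathscr{A}}
\newcommand\sB{\mathscr{B}}
\newcommand\sC{\mathscr{C}}
\newcommand\sD{\mathscr{D}}
\newcommand\sE{\mathscr{E}}
\newcommand\sHom{\mathscr{H}om}
\newcommand\wrap{\mathfrak{W}}
\newcommand\msh{\operatorname{\mu sh}}
\newcommand\mhom{\operatorname{\mu hom}}
\newcommand\dn{{\downarrow}}
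\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Spherical adjunction and finiteness of microlocalization]{Spherical Adjunction and Finiteness of Microlocalization\\ \vspace{3mm}{\footnotesize -- An approach by traces --}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact subanalytic Legendrian $\Lambda\subseteq S^*M$, we give a necessary and sufficient condition for the microlocalization $m_\Lambda:\Sh_\Lambda(M)\to\msh_\Lambda(\Lambda)$ to be spherical. When $M$ is closed, the condition is that $m_\Lambda$ and $m_{-\Lambda}$ preserve compact objects. Thus the cup functor is spherical as soon as it has both adjoints. This replaces the hypothesis of Kuo and Li that $\Lambda$ be full or swappable. We show that one adjoint is not enough, by a counterexample over every manifold of large dimension. As applications, we prove sphericality for orbit stratifications, classify the spherical cosphere fibers, and find a spherical stop which is neither full nor swappable.
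\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Context and background}
The purpose of this paper is to determine exactly when microlocalization along a Legendrian is a spherical functor.

Let $M$ be a connected real analytic manifold and $\Lambda\subseteq S^*M$ a compact subanalytic Legendrian, also called a stop. A sheaf with microsupport at infinity in $\Lambda$ determines a microsheaf on $\Lambda$. The resulting functor
$$m_\Lambda:\Sh_\Lambda(M)\longrightarrow\msh_\Lambda(\Lambda)$$
has a left adjoint $m_\Lambda^l$ and a right adjoint $m_\Lambda^r$. When $\Lambda$ is the skeleton of a Weinstein hypersurface $F$, Ganatra--Pardon--Shende \cite{GPS} identify $m^l_\Lambda$ on compact objects, up to taking opposites, with the Orlov cup functor
$$\cup_F:\Perf\mathcal W(F)\longrightarrow\Perf\mathcal W(T^*M,F).$$

\subsubsection{Context of spherical adjunction}
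An adjunction is spherical when the cones of its unit and counit are equivalences \cite{AL,DKSS}. Sylvan \cite{Sylvan} proved that $\cup_F$ is spherical for a swappable stop. Roughly, this is a stop whose positive pushoff can be carried to its negative pushoff by a positive isotopy of the complement.

Kuo--Li \cite[Theorem 1.4]{KL1} proved that $m_\Lambda$ is spherical if $\Lambda$ is swappable, or if $\Lambda$ is full, meaning that $M$ is closed and $\Sh_\Lambda(M)$ is proper. They observed that a spherical $m_\Lambda$ must preserve compact objects \cite[Section 5.4]{KL1}. In \cite[Section 7]{KL1} they raised the question of whether their hypotheses are necessary, and showed with conormals of subtori that some hypothesis is needed. Preservation of compact objects by integral transforms has since been studied in \cite{GKLW}.

\subsubsection{Context of Calabi--Yau structures}
For smooth and proper categories, Katzarkov--Pandit--Spaide \cite[Proposition 2.19]{KPS} showed that a relative Calabi--Yau functor is spherical; see \cite[Section 5.3]{ChristCY} for a result in the other direction. Kuo--Li \cite{KL3} later constructed a relative smooth Calabi--Yau structure, in the sense of Brav--Dyckerhoff \cite{BD}, on microlocalization along any compact stop over an oriented manifold. These categories are smooth but usually not proper, and the examples of subtori show that the Calabi--Yau structure alone does not give sphericality. We identify the finiteness condition that has to be added.

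\subsection{Main results and corollaries}
Coefficients are taken in any compactly generated rigid stable symmetric monoidal category $\cV$, unless we say otherwise.

\subsubsection{Criterion for spherical adjunction}

\begin{theorem}[Theorem \ref{thm:main-body}]\label{thm:main}
For a compact subanalytic Legendrian $\Lambda\subseteq S^*M$, the following are equivalent.
\begin{enumerate}
\item The adjunction $m_\Lambda^l\dashv m_\Lambda$ is spherical.
\item The functor $m_\Lambda^l$ preserves limits, the functor $m_\Lambda^r$ preserves colimits, and both take values in compactly supported sheaves.
\item The twist $\Cofib(m_\Lambda m_\Lambda^r\to\id)$ is an autoequivalence of $\msh_\Lambda(\Lambda)$.
\end{enumerate}
\end{theorem}

For closed $M$ the support condition is empty. Write $-\Lambda$ for the image of $\Lambda$ under the antipodal map.

\begin{corollary}[Section \ref{sec:antipode}]\label{cor:closed}
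Let $M$ be closed. The following are equivalent.
\begin{enumerate}
\item The functor $m_\Lambda$ is spherical.
\item Both $m_\Lambda$ and $m_{-\Lambda}$ preserve compact objects.
\item The functor $m^l_\Lambda:\msh^c_\Lambda(\Lambda)\to\Sh^c_\Lambda(M)$ between compact objects has a left and a right adjoint.
\end{enumerate}
In particular, if $\Lambda=-\Lambda$, then $m_\Lambda$ is spherical if and only if it preserves compact objects.
\end{corollary}

Under the comparison of \cite{GPS}, this says that $\cup_F$ is spherical whenever it has the two adjoints needed to formulate sphericality.

\begin{remark}
For a conservative functor, invertibility of the twist is known to imply sphericality \cite[Corollary 3.3]{Zhang}; compare \cite{Christ}. This does not apply to $m_\Lambda$, which kills all local systems.
\end{remark}

\subsubsection{Sharpness of the criterion}
One would like to drop the assumption $\Lambda=-\Lambda$ from the last sentence of Corollary \ref{cor:closed}, which would give the exact converse to the observation of Kuo--Li. This is impossible.

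\begin{theorem}[Section \ref{sec:example}]\label{thm:counter}
Let $\cV=\Mod_\QQ$. There is $n_0$ such that, for every $M$ of dimension at least $n_0$, there is a compact subanalytic Legendrian $\Lambda\subseteq S^*M$ with the following properties: $m_\Lambda$ preserves compact objects, both of its adjoints take values in compactly supported sheaves, and $m_\Lambda$ is not spherical.
\end{theorem}

\subsubsection{New spherical stops}
The criterion can be checked without constructing any isotopy.

\begin{theorem}[Section \ref{sec:orbits}]\label{thm:orbits}
Let a connected complex linear algebraic group act with finitely many orbits on a smooth projective variety $M$. Let $\Lambda$ be the union of the conormal sphere bundles of the orbits. Then $m_\Lambda$ is spherical.
\end{theorem}

This covers smooth projective toric and spherical varieties, and flag varieties stratified by the orbits of a symmetric subgroup. For a cosphere fiber the criterion becomes a topological condition.

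\begin{theorem}[Section \ref{sec:fiber}]\label{thm:fiber}
Let $M$ be closed of dimension at least $3$, let $\Lambda=S^*_xM$, and let $\cV=\Mod_k$ for a field $k$. Then $m_\Lambda$ is spherical if and only if one of the following holds.
\begin{enumerate}
\item $M$ is simply connected and the algebra $H^*(M;k)$ is generated by one element.
\item $\pi_1M=\ZZ/2$ and the universal cover of $M$ is a $k$-homology sphere.
\end{enumerate}
\end{theorem}

These are the conditions of the Bott--Samelson theorem, which Frauenfelder--Labrousse--Schlenk \cite{FLS} and Dahinden \cite{Dahinden} extended to Reeb flows and to positive Legendrian loops. For sphericality they are sufficient as well as necessary. We deduce that the hypotheses of Kuo--Li are not necessary.

\begin{corollary}\label{cor:quadric}
Let $M\subseteq\mathbb{CP}^4$ be a smooth quadric and $\cV=\Mod_\QQ$. The stop $S^*_xM$ is neither full nor swappable, and its microlocalization is spherical.
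\end{corollary}

\subsection{Traces, one side at a time}
The main geometric input is the Calabi--Yau theorem of \cite{KL3}, which we use as a formula expressing natural transformations out of the identity as traces. The formula shows that $m_\Lambda$ preserves compact objects exactly when the dual twist has a colimit-preserving right inverse, and that the dual cotwist then has one too. Passing to dual categories gives left inverses. That a finite dualizing object should be invertible is familiar from Klein's characterization of Poincar\'e spaces \cite{Klein}.

The two sides are independent. For Theorem \ref{thm:counter} we construct a smooth category whose inverse dualizing functor preserves compact objects and is not invertible, and realize it by sheaves. This is an analogue for smooth categories of the failure of Gorenstein symmetry, which Shaul \cite{Shaul} established for noetherian rings.

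\section{Preliminary}

\subsection{Duality and traces}\label{sec:traces}
Large categories are stable, $\cV$-linear and compactly generated, and $\Hom$ takes values in $\cV$. A functor is \emph{continuous} if it is $\cV$-linear and preserves colimits. By rigidity, a colimit-preserving adjoint of a continuous functor is continuous. We write $\Nat$ for $\Hom$ between continuous functors. We use the following standard facts; see \cite[Section 2]{KL3} for duals and traces.

A continuous functor preserves compact objects if and only if its right adjoint is continuous. It preserves limits if and only if it has a left adjoint.

A continuous $\Phi:\sA\to\sB$ has a transpose $\Phi^\vee:\sB^\vee\to\sA^\vee$. Transposition is an equivalence of functor categories which reverses composition and preserves traces. It turns a continuous adjunction $l\dashv m$ into $m^\vee\dashv l^\vee$. Hence $\Phi$ preserves limits if and only if $\Phi^\vee$ preserves compact objects.

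The trace is cyclic. For $\rho:\sB\to\sA$ continuous, $F\in\sA$ compact and $\Psi=\Hom(F,-)\otimes b$, we have $\Tr(\rho\Psi)=\Hom(F,\rho b)$. So a morphism $\kappa$ of continuous functors $\sB\to\sA$ is invertible if $\Tr(\kappa\Psi)$ is invertible for all continuous $\Psi:\sA\to\sB$.

A category $\sA$ is \emph{smooth} if $\id_\sA$ is compact among continuous endofunctors. Its inverse dualizing functor $\id^!_\sA$ is then characterized by $\Nat(\id_\sA,\Phi)\simeq\Tr(\id_\sA^!\Phi)$.

\subsection{Spherical and Calabi--Yau adjunctions}
Let $m:\sA\to\sB$ have adjoints $l\dashv m\dashv r$. The dual twist $T'$, dual cotwist $S'$, twist $T$ and cotwist $S$ are defined by the fiber sequences
\begin{gather*}
T'\to\id_\sB\xrightarrow{\eta}ml\xrightarrow{\delta}T'[1],\qquad
lm\to\id_\sA\to S'\xrightarrow{\partial}lm[1],\\
mr\to\id_\sB\to T,\qquad S\to\id_\sA\to rm.
\end{gather*}
We have $T'\dashv T$ and $S'\dashv S$. The adjunction $l\dashv m$, or the functor $m$, is \emph{spherical} if $T'$ and $S'$ are equivalences. The triangle identities split $lml$ and $mlm$, so the composites
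\begin{equation}\label{eq:commute}
S'l\xrightarrow{\partial l}lml[1]\xrightarrow{l\delta}lT'[2],\qquad
mS'\xrightarrow{m\partial}mlm[1]\xrightarrow{\delta m}T'm[2]
\end{equation}
are always isomorphisms. We need one case of the two-out-of-four theorem.

\begin{theorem}[Anno--Logvinenko \cite{AL}, Christ \cite{Christ}]\label{thm:2of4}
If $T$ is an equivalence and $lT[-1]\to lmr\to r$ is an isomorphism, then $m$ is spherical.
\end{theorem}

\begin{definition}\label{def:CY}
A continuous adjunction $l:\sB\rightleftharpoons\sA:m$ of smooth categories is \emph{Calabi--Yau} of dimension $n$ if there are natural isomorphisms
$$\Nat(\id_\sA,\Phi)\simeq\Tr(S'\Phi)[-n],\qquad\Nat(\id_\sB,\Theta)\simeq\Tr(\Theta)[1-n]$$
such that the following square commutes, naturally in $\Phi$:
$$\xymatrix@C=22mm{
\Nat(\id_\sA,\Phi)\ar[r]^{u\,\mapsto\,(mul)\circ\eta}\ar[d]_\simeq&\Nat(\id_\sB,m\Phi l)\ar[d]^\simeq\\
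\Tr(S'\Phi)[-n]\ar[r]^{\Tr(\partial\Phi)}&\Tr(lm\Phi)[1-n].}$$
\end{definition}

The definition is invariant under transposition. A weak relative smooth Calabi--Yau structure \cite{BD} gives isomorphisms $\id^!_\sA\simeq S'[-n]$ and $\id_\sB^!\simeq\id_\sB[1-n]$ which identify the dual of the counit, $\id_\sA^!\to l\id_\sB^!m$, with $\partial[-n]$. Applying $\Tr(-\circ\Phi)$ gives Definition \ref{def:CY}.

\subsection{Microlocalization and doubling}
We follow the conventions of \cite{KS} and \cite[Section 2]{KL1}; stalks are not assumed to be perfect. The restriction functors of the sheaf of categories $\msh_\Lambda$ preserve limits and colimits, and its morphisms are computed by $\mhom$. The inclusion $\Sh_\Lambda(M)\subseteq\Sh(M)$ has a left adjoint $\wrap^+_\Lambda$ and a right adjoint $\wrap^-_\Lambda$. For a closed conic $\widehat\Sigma\subseteq T^*M$, the category $\Sh_{\widehat\Sigma}(M)$ consists of sheaves whose whole microsupport lies in $\widehat\Sigma$.

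Let $\Sh_\Lambda(M)_0$ be the subcategory of compactly supported sheaves. Its objects are supported in one compact set, the union of the front of $\Lambda$ and the relatively compact components of its complement. Hence it is closed under limits and colimits.

\begin{theorem}[{Kuo--Li \cite[Theorems 1.1 and 1.7]{KL3}}]\label{thm:CY}
Let $M$ be oriented of dimension $n$ and $\Lambda$ a compact subanalytic Legendrian. Then $m_\Lambda:\Sh_\Lambda(M)_0\to\msh_\Lambda(\Lambda)$ and its left adjoint carry a relative smooth Calabi--Yau structure of dimension $n$. In particular they satisfy Definition \ref{def:CY}.
\end{theorem}

Now let $M$ be closed. Let $\varphi_t$ denote the geodesic flow of an analytic metric, and also its action on $\Sh(M)$. For small $\epsilon>0$ put $\Lambda^d=\varphi_{-\epsilon}(\Lambda)\sqcup\varphi_\epsilon(\Lambda)$. The flow identifies microsheaves on either copy with $\msh_\Lambda(\Lambda)$.

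\begin{theorem}[{Kuo--Li \cite[Theorems 4.1 and 4.2, Sections 4.1 and 4.5]{KL1}}]\label{thm:double}
There is a fully faithful functor $w:\msh_\Lambda(\Lambda)\to\Sh_{\Lambda^d}(M)$ such that $w[-1]$ is left adjoint to microlocalization along $\varphi_{-\epsilon}(\Lambda)$ and $w$ is right adjoint to microlocalization along $\varphi_\epsilon(\Lambda)$. Moreover
$$m^l_\Lambda\simeq\wrap^+_\Lambda w[-1],\qquad m_\Lambda^r\simeq\wrap^-_\Lambda w,$$
and on $\Sh_\Lambda(M)$ we have $\wrap_\Lambda^+\varphi_\epsilon\simeq S'$ and $\wrap^-_\Lambda\varphi_\epsilon\simeq\id$.
\end{theorem}

Finally, we use two results of \cite[Theorem 1.2 and Definition-Theorem 1.3]{KL2} on closed conic subanalytic isotropics. The external product gives an equivalence $\Sh_{\widehat\Sigma}\otimes\Sh_{\widehat\Sigma'}\simeq\Sh_{\widehat\Sigma\times\widehat\Sigma'}$, and the pairing $\Gamma_c(G\otimes F)$ identifies $\Sh_{-\widehat\Sigma}$ with the dual of $\Sh_{\widehat\Sigma}$.

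\section{Spherical adjunction from finiteness}

\subsection{Criterion for Calabi--Yau adjunctions}
We allow the boundary category to have a second factor $\sB_\infty$. It will account for the ends of a noncompact manifold, and is zero otherwise.

\begin{proposition}\label{prop:oneside}
Let $(l,l_\infty):\sB\times\sB_\infty\rightleftharpoons\sA:(m,m_\infty)$ be a Calabi--Yau adjunction. Let $r,T,T',S,S'$ be the functors associated to $m$ alone. The following are equivalent.
\begin{enumerate}
\item[(a)] The functor $m$ preserves compact objects, and $ml_\infty=0$.
\item[(b)] The functor $\id_\sB$ is a retract of $T'\Theta$ for some continuous $\Theta:\sB\to\sB$.
\end{enumerate}
If they hold, then $T$ and $S$ are continuous, $T'T\simeq\id_\sB$, $S'S\simeq\id_\sA$, and $lT[-1]\to r$ is an isomorphism.
\end{proposition}

\begin{proof}
For continuous $\Phi:\sA\to\sA$ put
$$N(\Phi)=\Fib\big(\Nat(\id_\sA,\Phi)\to\Nat(m_\infty,m_\infty\Phi)\big).$$
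The dual cotwist of the total adjunction maps to $l_\infty m_\infty[1]$ with fiber $S'$. So Definition \ref{def:CY} gives, for continuous $\Psi:\sA\to\sB$,
$$N(\Phi)\simeq\Tr(S'\Phi)[-n],\qquad\Nat(m,\Psi)=\Nat(\id_\sB,\Psi l)\simeq\Tr(l\Psi)[1-n].$$
It also identifies the map $N(\Phi)\to\Nat(m,m\Phi)$, $u\mapsto mu$, with $\Tr(\partial\Phi)[-n]$.

Given a continuous $\rho:\sB\to\sA$ and a morphism $e:m\rho\to\id_\sB$, define
$$\kappa_e:S'\rho\xrightarrow{\partial\rho}lm\rho[1]\xrightarrow{le}l[1].$$
By the previous paragraph, the map
\begin{equation}\label{eq:key}
N(\rho\Psi)\longrightarrow\Nat(m,\Psi),\qquad u\longmapsto e\Psi\circ mu,
\end{equation}
is identified with $\Tr(\kappa_e\Psi)[-n]$.

Assume (b), and let $p:T'\Theta\to\id_\sB$ have a section. Take $\rho=l\Theta[-1]$ and
$$e:ml\Theta[-1]\xrightarrow{\delta\Theta}T'\Theta\xrightarrow{p}\id_\sB.$$
By \eqref{eq:commute}, $\kappa_e$ is an isomorphism followed by $lp[1]$, so it has a section. Hence so does \eqref{eq:key}. Taking $\Psi=m$, we find $u:\id_\sA\to\rho m$ with
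$$em\circ mu\simeq\id_m,\qquad m_\infty u\simeq0.$$
By the first identity, the maps $f\mapsto\rho f\circ u_F$ and $g\mapsto e_b\circ mg$ exhibit $\Hom(mF,b)$ as a retract of $\Hom(F,\rho b)$, naturally in $b$. For compact $F$ the latter preserves colimits in $b$, so $mF$ is compact. For $F=l_\infty b_\infty$, the second identity gives $u_F\simeq0$ by adjunction. Then $\id_{mF}\simeq0$, so $mF=0$. This proves (a).

Assume (a). Then $r$, $T$ and $S$ are continuous, and $m_\infty r=0$ by passing to right adjoints. Take $\rho=r$ and let $e$ be the counit. Now $N(r\Psi)=\Nat(\id_\sA,r\Psi)$, and \eqref{eq:key} is the adjunction isomorphism for every $\Psi$. Therefore $\kappa=\kappa_e:S'r\to l[1]$ is an isomorphism. Equivalently, the two counits give an isomorphism $lmr\to r\oplus l$. This in turn says that $lT[-1]\to r$ is an isomorphism.

By naturality and a triangle identity, the composite $S'\to S'rm\xrightarrow{\kappa m}lm[1]$ is $\partial$. Hence
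$$S'S=\Fib(S'\to S'rm)\simeq\Fib(\partial)\simeq\id_\sA.$$
By naturality of $\delta$, the square
$$\xymatrix@C=16mm{mS'r\ar[r]^{m\kappa}\ar[d]&ml[1]\ar[d]^{\delta}\\T'mr[2]\ar[r]^{T'e}&T'[2]}$$
commutes, where the left arrow is the isomorphism from \eqref{eq:commute}. Hence
$$T'T[2]=\Cofib(T'e)[2]\simeq\Cofib(\delta)[1]\simeq\id_\sB[2].$$
This proves (b) and the remaining assertions.
\end{proof}

\begin{theorem}\label{thm:algebra}
For a Calabi--Yau adjunction $l\dashv m$, the following are equivalent.
\begin{enumerate}
\item The adjunction is spherical.
\item The functor $l$ preserves limits and $m$ preserves compact objects.
\item The twist $T$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (3). We apply Proposition \ref{prop:oneside}, with $\sB_\infty=0$, to $l\dashv m$ and to its transpose $m^\vee\dashv l^\vee$. The dual twist and dual cotwist of the latter are the transposes of $T'$ and $S'$.

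Under (3), both adjunctions satisfy (b). So $m$ and $l^\vee$ preserve compact objects, which is (2). Under (2), both satisfy (a). The first gives right inverses of $T'$ and $S'$, and the second gives left inverses. This is (1).
\end{proof}

\subsection{Criterion for microlocalization}

\begin{theorem}\label{thm:main-body}
Let $\sA$ be either $\Sh_\Lambda(M)$ or $\Sh_\Lambda(M)_0$, and let $l$ and $r$ be the adjoints of the microlocalization $m:\sA\to\sB=\msh_\Lambda(\Lambda)$. Then the three conditions of Theorem \ref{thm:main}, stated for $l,m,r$, are equivalent.
\end{theorem}

\begin{proof}
We first reduce to oriented $M$. Let $p$ be the orientation cover. On sheaves and on microsheaves, $p^*$ and $p_*$ are conservative and adjoint to each other on both sides. They commute with microlocalization, hence with $l$, $r$, $T'$ and $S'$, compatibly with these adjunctions. They also preserve and detect compactness of supports. So (2) holds downstairs if and only if it holds upstairs. Both $p^*$ and $p_*$ are monadic, so the same is true of the invertibility of $T'$ and of $S'$, by \cite[Corollary 4.7.3.16]{HA}.

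Let $M$ be oriented. For $\sA=\Sh_\Lambda(M)_0$, and in particular for closed $M$, combine Theorems \ref{thm:CY} and \ref{thm:algebra}. It remains to treat $\sA=\Sh_\Lambda(M)$ for noncompact $M$. Again (1) implies (3).

Assume (2). Then $l$ and $r$ are also the adjoints of $m|_{\Sh_\Lambda(M)_0}$, which has the same twist. By Theorem \ref{thm:algebra} and Proposition \ref{prop:oneside}, $T$ is an equivalence and $lT[-1]\to r$ is an isomorphism. Theorem \ref{thm:2of4} gives (1).

Assume (3). Exhaust $M$ by relatively compact open sets $U_1\subseteq U_2\subseteq\cdots$ which have smooth analytic boundary and contain the front of $\Lambda$. Write $l_i\dashv m_i\dashv r_i$ for microlocalization $\Sh_\Lambda(U_i)\to\sB$ and its adjoints, and $T_i'$ for its dual twist. Let $U_i^+$ be $\overline U_i$ with an open collar added, and $\Lambda_i$ the outward conormal of $\partial U_i$. Extension by zero gives
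$$\Sh_\Lambda(U_i)\simeq\Sh_{\Lambda\sqcup\Lambda_i}(U_i^+)_0.$$
By Theorem \ref{thm:CY}, Proposition \ref{prop:oneside} applies to $m_i$ with $\sB_\infty=\msh_{\Lambda_i}(\Lambda_i)$.

For $i\le j$, adjunction gives maps $l_ib\to(l_jb)|_{U_i}$. The sheaves $\colim_j(l_jb)|_{U_i}$ glue to some $F\in\Sh_\Lambda(M)$. For $G\in\Sh_\Lambda(M)$, cofinality of the diagonal gives
$$\Hom(F,G)=\lim_{i\le j}\Hom\big((l_jb)|_{U_i},G|_{U_i}\big)=\lim_i\Hom(l_ib,G|_{U_i})=\Hom(b,mG).$$
Thus $F=lb$. It follows that $ml=\colim_im_il_i$, compatibly with the units, and $T'=\colim_iT_i'$. Since $T$ is inverse to $T'$,
$$\id_\sB\simeq\colim_iT_i'T\simeq\colim_iTT_i'.$$
As $\sB$ is smooth, $\id_\sB$ is a retract of both $T_i'T$ and $TT_i'$ for some $i$. Apply Proposition \ref{prop:oneside} to the $i$-th adjunction and to its transpose. We find that $r_i$ preserves colimits, $l_i$ preserves limits, and $m_\infty r_i=m_\infty l_i=0$.

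The last equalities say that $l_ib$ and $r_ib$ vanish near $\partial U_i$. So, for $\iota:U_i\hookrightarrow M$, the functors $\iota_!$ and $\iota_*$ agree on these sheaves and take them into $\Sh_\Lambda(M)_0$. By adjunction, $l=\iota_!l_i=\iota_*l_i$ and $r=\iota_*r_i=\iota_!r_i$. This gives (2).
\end{proof}

\begin{remark}
The support condition cannot be omitted. If $M=\RR$ and $\Lambda$ is one point, then $m_\Lambda$ is the functor $\Fib:\Fun([1],\cV)\to\cV$. It has iterated adjoints of all orders, and its twist is zero.
\end{remark}

\begin{example}\label{ex:boundary}
Let $U$ be a compact connected manifold with boundary inclusion $e:\partial U\to U$, and let $\cV=\Mod_k$ for a field $k$. Attach an open collar and take the outward conormal of $\partial U$ as the stop. Microlocalization of compactly supported sheaves is then $e^*:\Loc(U)\to\Loc(\partial U)$. Its left adjoint $e_!$ is also its transpose for the homology pairings. Hence $e^*$ is spherical if and only if it preserves compact objects.

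Let $E$ be the homotopy fiber of $e$. By the projection formula, $S'$ is the tensor product with a local system with stalk $\widetilde C_*(E;k)[1]$. So $S'$ is invertible if and only if $\widetilde H_*(E;k)$ has total dimension one.
\end{example}

\begin{remark}
In Theorem \ref{thm:main-body} the twist cannot be replaced by the cotwist. In Example \ref{ex:boundary} take $U=(S^1\times D^3)\natural W$, where $W$ is a contractible $4$-manifold with $\pi_1\partial W\neq1$. Then $E$ is an infinite cyclic cover of $\partial U$ and has the homology of $S^2$, so $S'$ is invertible. But $\pi_1E$ is not finitely generated. Hence the restriction $k[\pi_1\partial U/\pi_1E]$ of the compact object $k[\pi_1U]$ is not finitely presented, and is not compact.
\end{remark}

\subsection{Criterion by the antipodal stop}\label{sec:antipode}

\begin{proposition}\label{prop:antipode}
Let $M$ be closed. The following are equivalent.
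\begin{enumerate}
\item $m_\Lambda$ preserves compact objects.
\item $\wrap^-_\Lambda$ preserves colimits on $\Sh_{\Lambda^d}(M)$.
\item $m^l_{-\Lambda}$ preserves limits.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{thm:double}, $w$ preserves limits and colimits. Let $b(D)$ be the microlocalization of $D\in\Sh_{\Lambda^d}(M)$ along $\varphi_{-\epsilon}(\Lambda)$. As $w$ is fully faithful, the counit fits into a fiber sequence
$$wb(D)[-1]\to D\to\varphi_\epsilon F(D),\qquad F(D)\in\Sh_\Lambda(M).$$
Both $b(D)$ and $F(D)$ preserve limits and colimits in $D$. Applying $\wrap_\Lambda^\mp$, we get fiber sequences
$$m^r_\Lambda b(D)[-1]\to\wrap_\Lambda^-D\to F(D),\qquad m_\Lambda^lb(D)\to\wrap_\Lambda^+D\to S'F(D).$$
The first, together with $m^r_\Lambda=\wrap^-_\Lambda w$, shows that (1) and (2) are equivalent. If $m^l_\Lambda$ preserves limits then so does $S'$. So the second shows likewise that $m_\Lambda^l$ preserves limits if and only if $\wrap^+_\Lambda$ does so on $\Sh_{\Lambda^d}(M)$.

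Let $X$ and $Y$ be stops. For $G\in\Sh_{-X}(M)$, the map $\Gamma(G\otimes F)\to\Gamma(G\otimes\wrap_X^+F)$ is invertible, because the right adjoint $V\mapsto\sHom(G,\omega_M\otimes V)$ of $\Gamma(G\otimes-)$ takes values in $\Sh_X(M)$. Hence
$$\wrap^+_X:\Sh_Y(M)\to\Sh_X(M)\quad\text{and}\quad\wrap^+_{-Y}:\Sh_{-X}(M)\to\Sh_{-Y}(M)$$
are transposes of each other. The right adjoint of the second is $\wrap^-_{-X}$. So the first preserves limits if and only if $\wrap^-_{-X}$ preserves colimits on $\Sh_{-Y}(M)$. Taking $X=-\Lambda$ and $Y=(-\Lambda)^d=-\Lambda^d$ shows that (2) and (3) are equivalent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
The first two conditions are equivalent by Theorem \ref{thm:main} and Proposition \ref{prop:antipode}. The restriction of $m^l_\Lambda$ to compact objects has a right adjoint exactly when $m_\Lambda$ preserves compact objects. It has a left adjoint exactly when $m_\Lambda^l$ has one, since a left adjoint of a continuous functor preserves compact objects. So the third condition is Theorem \ref{thm:main}(2).
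\end{proof}

\section{Spherical adjunction beyond full and swappable stops}

\subsection{Spherical adjunction from group actions}\label{sec:orbits}
For the trivial group, the next theorem includes the full stops given by triangulations.

\begin{theorem}\label{thm:compactgroup}
Let a compact connected Lie group $K$ act analytically on a closed manifold $M$. Let $\cS$ be a subanalytic Whitney stratification with $K$-invariant strata. Suppose that every stratum has a continuous $K$-equivariant map to a homogeneous space of $K$ which is a homotopy equivalence. Then $m_\Lambda$ is spherical for the union $\Lambda$ of the conormal sphere bundles of the strata.
\end{theorem}

\begin{proof}
We have $\Lambda=-\Lambda$, and $\Sh_\Lambda(M)$ consists of the $\cS$-constructible sheaves \cite[Proposition 4.8]{GPS}. Form $\Lambda^d$ with a $K$-invariant analytic metric. By Corollary \ref{cor:closed} and Proposition \ref{prop:antipode}, it suffices to show that $\wrap_\Lambda^-$ preserves colimits on $\sE=\Sh_{\Lambda\cup\Lambda^d}(M)$.

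Let $j:Y\hookrightarrow M$ be a stratum and $f:Y\to O$ the given map. Let $L\in\Loc(O)$ corepresent a stalk, and put $P_Y=j_!f^*L\in\Sh_\Lambda(M)$. For $F\in\Sh_\Lambda(M)$, $\Hom(P_Y,F)$ is a stalk of the local system $j^!F$, so these functors are jointly conservative. As $\Hom(P_Y,\wrap_\Lambda^-D)=\Hom(P_Y,D)$, it is enough to prove that $\Hom(P_Y,-)$ preserves colimits on $\sE$.

Choose a triangulation refining $\cS$ for which all objects of $\sE$ are constructible. On such sheaves $j^!$ is computed by finite limits over the face poset, so it preserves colimits. Let $C\subseteq Y$ be the compact subcomplex of the barycentric subdivision spanned by the barycenters lying in $Y$. It is the nerve of the poset of open simplices in $Y$. Restriction to $C$ is therefore fully faithful on sheaves on $Y$ constructible for the triangulation. Put $C'=K\cdot C$ and $f'=f|_{C'}$. Since $C\subseteq C'\subseteq Y$, the functor $\Hom(P_Y,D)=\Hom(f^*L,j^!D)$ is a retract of
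\begin{equation}\label{eq:retract}
\Hom\big(f'^*L,(j^!D)|_{C'}\big)=\Hom(L,G_D),\qquad G_D=f'_*\big((j^!D)|_{C'}\big).
\end{equation}
The map $f'$ is proper, so $D\mapsto G_D$ preserves colimits.

It remains to see that $G_D$ is a local system, for then \eqref{eq:retract} is one of its stalks. The moment map vanishes on $\Lambda$. It is preserved by the geodesic flow, so it vanishes on $\Lambda^d$. Let $B\subseteq K$ be an open ball around the identity, and let $a,\mathrm{pr}:B\times M\to M$ be the action and the projection. The microsupport of $a^*D$ has zero component along $B$, so $a^*D\simeq\mathrm{pr}^*D$ by \cite[Propositions 2.7.8 and 5.4.5]{KS}. By base change along the equivariant maps defining $G_D$, we get $a^*G_D\simeq\mathrm{pr}^*G_D$ on $B\times O$. As $K$ acts transitively on $O$, the sheaf $G_D$ is locally constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
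Let $K$ be a maximal compact subgroup of the group $G$. The orbits form a semialgebraic Whitney stratification. Each stabilizer $H$ has finitely many components. By Mostow's theorem \cite{Mostow}, $G/H$ is a $K$-equivariant bundle with Euclidean fibers over a homogeneous space of $K$. So Theorem \ref{thm:compactgroup} applies.
\end{proof}

For equivariant $D$-modules with finitely many orbits, the analogue of the invertibility of $S'$ is due to Gaitsgory--Yom Din \cite{GY}.

\subsection{Spherical adjunction from cosphere fibers}\label{sec:fiber}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
Let $n=\dim M$ and let $U$ be the complement of a small open ball around $x$. Let $e:S^{n-1}\to U$ and $E$ be as in Example \ref{ex:boundary}, and let $L\in\Loc(U)=\Loc(M\setminus x)$ corepresent a stalk.

The category $\Sh_\Lambda(M)$ is compactly generated by the skyscraper $k_x$ and the extension by zero $j_!L$. Sato's microlocalization at $x$ identifies $\msh_\Lambda(\Lambda)$ with $\Loc(S^{n-1})$. It sends $k_x$ to the constant local system, which is compact. It sends $j_!L$ to $e^*L[-1]$, up to the antipodal map. By Corollary \ref{cor:closed}, $m_\Lambda$ is spherical if and only if $e^*L$ is compact.

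If $e^*L$ is compact, then $\dim\widetilde H_*(E;k)=1$ by Example \ref{ex:boundary}. Conversely, $e^*L$ is a connective module over $C_*(\Omega S^{n-1};k)$, which is connected since $n\ge3$. The generators of its minimal resolution are a basis of $H_*(S^{n-1};e^*L)=H_*(E;k)$. So $e^*L$ is compact if this space is finite dimensional. Thus
$$m_\Lambda\text{ is spherical}\iff\dim\widetilde H_*(E;k)=1.$$
As $\pi_0E\cong\pi_1U=\pi_1M$, the right side forces $|\pi_1M|\le2$.

If $|\pi_1M|=2$, the condition says that both components of $E$ are $k$-acyclic. This means that a lift $S^{n-1}\to\widetilde U$ is a $k$-homology isomorphism. By excision, this holds exactly when $\widetilde M$ is a $k$-homology sphere.

Let $M$ be simply connected. If the condition holds, the Thom isomorphism shows that $\widetilde H^*(M)=H^*(U,S^{n-1})$ is free of rank one over $H^*(U)$. The latter is a quotient of $H^*(M)$. So the augmentation ideal of $H^*(M)$ is principal, and $H^*(M)$ has one generator. Conversely, let $H^*(M)=k[y]/y^{d+1}$. Then $H^*(U,S^{n-1})$ is free on $y$ over $H^*(U)=k[y]/y^d$. By the Eilenberg--Moore theorem,
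$$\widetilde C^*(E)[-1]\simeq k\otimes_{C^*(U)}C^*(U,S^{n-1})$$
has one-dimensional cohomology.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quadric}]
The quadric is simply connected, with $H^*(M;\ZZ)=\ZZ[y,z]/(y^2-2z,z^2)$. By Theorem \ref{thm:fiber}, $m_\Lambda$ is spherical over $\QQ$ and not over $\mathbb F_2$. A swappable stop is spherical for all coefficients \cite[Theorem 1.4]{KL1}, so $\Lambda$ is not swappable. The compact object $j_!L$ has endomorphisms $C_*(\Omega U;\QQ)$. This has infinite dimensional homology, since $U$ is a simply connected finite complex with nonzero reduced rational homology. So $\Lambda$ is not full.
\end{proof}

\section{Example that one adjoint is not enough}\label{sec:example}

Throughout this section $\cV=\Mod_\QQ$. We construct a category $\sC$, realize it by sheaves, and then stabilize the stop so that finiteness passes from the dual cotwist to the microlocalization.

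\subsection{A one-sided inverse dualizing functor}\label{sec:algebra-example}
Let $\mathfrak s$ be the Lie algebra with generators $x_0,x_1,y_0,y_1$ and the single relation
$$\omega=[x_0,y_1]+[x_1,y_0].$$
Give each generator the weight indicated by its subscript, so that $\omega$ has weight one. Let $\mathfrak g=\mathfrak s\rtimes\QQ h$, with $[h,z]=\wt(z)z$, and let $R$ be the enveloping algebra of $\mathfrak g$. Let $\sigma$ be the autoequivalence of the derived category $\Mod_R$ which replaces the action of $h$ by that of $h+1$. Define the full subcategory
$$\sC=\{N\in\Mod_R\mid h:N\to N\text{ and }(x_0,x_1):N\oplus N\to N\text{ are quasi-isomorphisms}\}.$$
The second condition is Leavitt's relation \cite{Leavitt}. The inclusion $\iota$ of $\sC$ preserves limits and colimits. Let $q$ be its left adjoint.

\begin{lemma}\label{lem:C}
The algebra $R$ has a semifree resolution with finitely many generators. The category $\sC$ is smooth, and $\id^!_\sC$ preserves compact objects but is not an equivalence.
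\end{lemma}

\begin{proof}
We use Anick's criterion \cite{Anick}: if the leading monomials of a set of relations have no overlaps, then killing each relation by a free generator gives a resolution. It applies to $\omega$, with leading monomial $x_0y_1$. So $R_0=\QQ\langle x_0,x_1,y_0,y_1,t\rangle$, with $dt=\omega$ and $\wt(t)=1$, resolves the enveloping algebra $\Pi$ of $\mathfrak s$. Freely adjoin to $R_0$ the letter $h$ and, for each of the five generators $z$, a letter $sz$ with
$$d(sz)=hz-zh-\wt(z)z-s(dz),$$
where $s$ is extended to $R_0$ as an odd derivation. This algebra maps onto the Ore extension $R_0[h]$, which is quasi-isomorphic to $R=\Pi[h]$. Filtering by the number of letters $t$ and $st$ removes the terms $dt$ and $s(dz)$. The leading monomials $hz$ have no overlaps, so the map is a quasi-isomorphism. This proves the first assertion.

Let $V$ be the span of the four generators of $\mathfrak s$. By Anick's criterion the trivial $\Pi$-module has the resolution $\Pi\otimes\QQ\omega\to\Pi\otimes V\to\Pi$. Since $\omega\in V\otimes V$ is nondegenerate, this resolution is self-dual. We obtain an $h$-equivariant isomorphism
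$$C^*(\mathfrak s,N)\simeq(\QQ\omega)^*\otimes C_*(\mathfrak s,N)[-2].$$
The line $(\QQ\omega)^*$ has weight $-1$. Taking the fiber of $h$ gives $C^*(\mathfrak g,N)\simeq C_*(\mathfrak g,\sigma^{-1}N)[-3]$. The Hochschild (co)homology of an $R$-bimodule is the Lie algebra (co)homology of its adjoint module \cite[Chapter XIII]{CE}. So for every continuous endofunctor $\Phi$ of $\Mod_R$,
$$\Nat(\id,\Phi)\simeq\Tr(\sigma^{-1}\Phi)[-3].$$
For a continuous endofunctor $\Phi$ of $\sC$ it follows that
$$\Nat(\id_\sC,\Phi)\simeq\Nat(\id,\iota\Phi q)\simeq\Tr(q\sigma^{-1}\iota\Phi)[-3].$$
Thus $\sC$ is smooth and $\id^!_\sC\simeq q\sigma^{-1}\iota[-3]$.

The map $(x_0,x_1)$ intertwines $h\oplus(h+1)$ with $h$. So $h+1$ is invertible on every object of $\sC$, that is, $\sigma\sC\subseteq\sC$. Hence $q\sigma^{-1}\iota$ has the continuous right adjoint $\sigma|_\sC$, and preserves compact objects.

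Finally, put $N_0=0$, and let $N_j$ be a vector space of countably infinite dimension for $j\ge1$. Let $h$ act on $N_j$ by $j$, let $y_0=y_1=0$, and choose isomorphisms
$$(x_0,x_1):N_j\oplus N_{j-1}\to N_j\qquad(j\ge1).$$
Then $N=\bigoplus_jN_j$ lies in $\sC$. But $\sigma^{-1}N$ does not, since $h-1$ kills $N_1$. So $\sigma|_\sC$ is not an equivalence, and neither is its left adjoint.
\end{proof}

\subsection{Realization by sheaves}
The idea of presenting a dg category with finitely many cells as a quotient of a directed one can be found in \cite{Efimov}, and that of realizing localizations geometrically in \cite{LS}. We give a direct construction for $\sC$.

\begin{lemma}\label{lem:realize}
For every sufficiently large $d$ there is a closed conic semialgebraic Lagrangian $\widehat\Sigma\subseteq T^*\RR^d$, contained in $\{\xi_1\ge0\}$ and with compact projection to $\RR^d$, such that $\Sh_{\widehat\Sigma}(\RR^d)\simeq\sC$.
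\end{lemma}

\begin{proof}
For a finite poset $P$, call a functor $\Fun(P,\cV)\to\cV$ \emph{finite} if it is corepresented by a compact object. Equivalently, it is the colimit weighted by some $W:P^{op}\to\Perf(\QQ)$. A \emph{presentation} of a category $\sD$ identifies it with the common kernel of finitely many finite functors on some $\Fun(P,\cV)$. Restrictions of finite functors to $\sD$ are again called finite. They are closed under cofibers of arbitrary natural transformations on $\sD$. Indeed, by the Neeman--Thomason theorem \cite{Neeman}, such a transformation is represented by a roof of compact objects of $\Fun(P,\cV)$. Write $\dn p=\{p'\mid p'\le p\}$.

\emph{Step 1: finite functors as ordinary colimits.} Adjoin a greatest element $\infty$ to $P$ and impose $F(\infty)=0$. This does not change the category. We claim that for any finite functor $\psi$ there are an integer $a$, a finite poset $Q$ and a monotone map $\pi:Q\to P$ with
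$$\psi(F)[a]\simeq\colim_QF\circ\pi.$$

Consider finite simplicial complexes $Z$ with a label in $P$ on each simplex, such that labels weakly increase on passing to faces. Let $Z_p$ be the subcomplex with labels $\ge p$, and require $Z_\infty$ to be contractible. We show that a shift of the weight $W$ of $\psi$ has the form $p\mapsto\widetilde C_*(Z_p;\QQ)$. The weight is built from zero in finitely many steps, each attaching a shift of the representable weight at some $p$ along a homology class of the value at $p$. Suppose the previous stage is realized by $Z$. Rational stable homotopy equals rational homology. So after suspending $Z$ enough times, with the poles labelled $\infty$, a nonzero multiple of the class is represented by a simplicial map from a sphere to $Z_p$. Attach its mapping cone, and give the new simplices the label $p$. This realizes the next stage.

Let $Q$ be the set of simplices of the final $Z$, ordered by reverse inclusion, and let $\pi$ be the labelling. Then $\colim_QF\circ\pi$ has weight $p\mapsto C_*(Z_p;\QQ)$. This differs from the reduced weight by the constant weight, which evaluates $F$ at $\infty$. The claim follows.

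We may further replace $P$ by $Q\sqcup P$, with $z<p$ when $\pi(z)\le p$, and require the maps $F(z)\to F(\pi z)$ to be invertible. The category is unchanged, and $\psi[a]$ is now the colimit over the downward closed subset $Q$.

\emph{Step 2: $\sC$ has a presentation.} Let $\sD$ have a presentation and let $\psi$ be finite. Then the category of triples $(F\in\sD,\ V\in\cV,\ \psi F\to V)$ has a presentation: apply Step 1 and adjoin an element lying above exactly $Q$. The old finite functors and the functor $V$ are finite for it.

Let $A$ be a dg algebra such that $\Mod_A$ has a presentation for which the forgetful functor is finite. Let $A'=A\langle z\rangle$ with $dz=f\in A$. An $A'$-module is an $A$-module $N$ with a nullhomotopy of the action $f_N$ on its underlying complex. Equivalently, it is a triple $(N,V,\Cofib(f_N)\to V)$ for which the composite $N\to V$ is invertible. So $A'$ has the same property as $A$. By Lemma \ref{lem:C} and induction from $A=\QQ$, so does $R$. The two conditions defining $\sC$ are the vanishing of finite functors.

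\emph{Step 3: reduction to cubes.} Apply Step 1 to the direct sum of the functors cutting out $\sC$. The conditions become
$$F(\infty)=0,\qquad\colim_QF=0,\qquad F(z)\xrightarrow{\sim}F(\pi z)\quad(z\in Q).$$
For each $z\in Q$, adjoin an element $z'$ lying above exactly $\dn z$, and impose $F(z')=0$. The cofiber of $F(z)\to F(\pi z)$ is then the colimit over $\dn z'\cup\dn\pi(z)$. Also $F(p)$ is the colimit over $\dn p$. So every condition now says that the colimit of $F$ over some downward closed set $D\subseteq P$ vanishes. By adding isolated elements at which $F$ must vanish, we can make $d=|P|$ any sufficiently large integer.

Embed $P$ in the cube $[1]^d$ of subsets of $P$ by $p\mapsto\dn p$. Left Kan extension $F\mapsto G$ is fully faithful, and $G(D)=\colim_DF$ for downward closed $D$. Every cube has a finite filtration by free diagrams, one for each vertex $J$, generated by its total cofiber over the face $[\varnothing,J]$. So the essential image consists of the cubes for which this total cofiber vanishes whenever $J$ is not of the form $\dn p$. Counting vertices as faces, we have found a set $\mathcal F$ of faces with
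$$\sC\simeq\{G:[1]^d\to\cV\mid\text{the total cofiber of }G\text{ over each face in }\mathcal F\text{ is zero}\}.$$

\emph{Step 4: cubes as sheaves.} Put
$$\widehat L=([0,2]\times\{0\})\cup(\{0,1,2\}\times\RR_{\ge0})\subseteq T^*\RR.$$
Then $\Sh_{\widehat L}(\RR)\simeq\Fun([1],\cV)$ by $F\mapsto(F_{3/2}\simeq F_1\to F_{1/2})$. The set $\widehat L$ is a union of three closed arcs meeting at $(1,0)$. Up to shift, the microstalks along them are the source, the target and the cofiber of the arrow.

By the K\"unneth formula, $\Sh_{\widehat L^{\times d}}(\RR^d)\simeq\Fun([1]^d,\cV)$. The products of arcs are closed Lagrangians $\widehat L_f$ indexed by the faces $f$ of the cube. The microstalk at a smooth point of $\widehat L^{\times d}$ lying in $\widehat L_f$ is the tensor product of the microstalks of the factors. Up to shift, it is therefore the total cofiber over $f$. Microsupport is detected by microstalks at smooth points \cite[Section 2.3]{KL2}. So $\widehat\Sigma=\bigcup_{f\notin\mathcal F}\widehat L_f$ has the required properties.
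\end{proof}

\subsection{Stabilization of the stop}
Let $n=d+1$, with coordinates $(x,t;\xi,\tau)$ on $T^*(\RR^d\times\RR)$. Let $\Lambda\subseteq S^*\RR^n$ be the boundary at infinity of $\widehat\Sigma\times T^*_0\RR$. It is a compact semialgebraic Legendrian. A compactly supported object of $\Sh_\Lambda(\RR^n)$ vanishes off the hyperplane $i:\RR^d\times\{0\}\hookrightarrow\RR^n$. The microsupport of $i_*G$ is the product of that of $G$ with $T_0^*\RR$. Hence
$$\sA:=\Sh_\Lambda(\RR^n)_0=i_*\Sh_{\widehat\Sigma}(\RR^d)\simeq\sC.$$
Write $m$ for microlocalization on $\sA$. By Theorem \ref{thm:CY}, its dual cotwist is $S'\simeq\id_\sC^![n]$. By Lemma \ref{lem:C}, $S'$ preserves compact objects and is not an equivalence.

\begin{lemma}\label{lem:stabilize}
The functor $m:\sA\to\msh_\Lambda(\Lambda)$ preserves compact objects.
\end{lemma}

\begin{proof}
Cover the complement of the zero section by the conic open sets
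$$\Omega_\pm=\{\xi\ne0\}\cup\{\pm\tau>0\}.$$
We claim that the restrictions $m_\pm:\sA\to\msh_\Lambda(\Omega_\pm)$ are equivalences. By symmetry, consider $m_+$. Let $Z=\{t=0,\ \xi=0,\ \tau=1\}\cong\RR^d$, and consider
\begin{equation}\label{eq:res}
\sA\xrightarrow{m_+}\msh_\Lambda(\Omega_+)\longrightarrow\Gamma(Z,\msh_\Lambda|_Z).
\end{equation}
For local sections $b,b'$ of $\msh_\Lambda$, the microsupport of $\mhom(b,b')$ lies in the normal cone of their supports \cite[Corollary 6.4.3]{KS}. These supports lie in $\{t=0\}$. So $\mhom(b,b')$ is supported there, and is locally constant along the Hamiltonian direction $\partial_\tau$.

The fibers of $\Omega_+\cap\{t=0\}\to T^*\RR^d$ are nonempty intervals. Thus on this set $\mhom(b,b')$ is pulled back from a conic sheaf on $T^*\RR^d$. The global sections of a conic sheaf are those of its restriction to the zero section. Hence the second functor in \eqref{eq:res} is fully faithful.

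The composite \eqref{eq:res} comes from a morphism $\Sh_{\widehat\Sigma}\to\msh_\Lambda|_Z$ of sheaves of categories on $\RR^d$. This morphism is fully faithful, since $\mhom(i_*F,i_*G)$ is constant along $\partial_\tau$ and so restricts to $\sHom(F,G)$ on $Z$. It is essentially surjective on stalks by \cite[Proposition 6.6.1]{KS}: a sheaf whose microsupport lies over $\{t=0\}$ near a point of $Z$ is microlocally isomorphic there to some $i_*G$. So the composite \eqref{eq:res} is an equivalence, and the claim follows.

For $b\in\msh_\Lambda(\Lambda)$ put $G_\pm(b)=m_\pm^{-1}(b|_{\Omega_\pm})$. These functors are continuous. Fix a compact $F\in\sA$ and put
$$H(b)=\Fib\big(\Hom(mF,b)\to\Hom(F,G_-(b))\big).$$
This computes the sections of $\mhom(mF,b)$ supported on $\Lambda\setminus\Omega_-\subseteq\Omega_+$. It depends only on $b|_{\Omega_+}$, so $H(b)\simeq H(mG_+(b))$. For $G\in\sA$, restriction to $\Omega_-$ is a retraction of $\Hom(F,G)\to\Hom(mF,mG)$. Therefore
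$$H(mG)\simeq\Cofib\big(\Hom(F,G)\to\Hom(mF,mG)\big)\simeq\Hom(S'F,G)[1].$$
We obtain a fiber sequence, natural in $b$,
$$\Hom(S'F,G_+(b))[1]\to\Hom(mF,b)\to\Hom(F,G_-(b)).$$
Both $F$ and $S'F$ are compact. So the middle term preserves colimits in $b$, and $mF$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $M$ have dimension $n=d+1$, with $d$ as in Lemma \ref{lem:realize}. Place $\Lambda$ in an analytic chart $\RR^n\subseteq M$. We claim that
\begin{equation}\label{eq:split}
\Sh_\Lambda(M)\simeq\sA\times\Loc(M).
\end{equation}

Let $F\in\Sh_\Lambda(\RR^n)$ and $V=\Gamma(\RR^n,F)$. The microsupport of $F$ lies in $\{\xi_1\ge0\}$. By \cite[Proposition 5.2.3]{KS}, the restriction $V\to\Gamma(\{x_1>c\},F)$ is invertible for every $c$. For large $c$ the sheaf $F$ is constant on this half-space. In particular, objects of $\sA$ have no global sections. By adjunction and Verdier duality, they are orthogonal on both sides to local systems, on $\RR^n$ and hence on $M$.

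For general $F$, the cofiber $F_0$ of $V_{\RR^n}\to F$ vanishes on the half-space. It is locally constant outside a ball, whose complement is connected. So $F_0\in\sA$, and $F\simeq V_{\RR^n}\oplus F_0$ by orthogonality. If $F$ is the restriction of an object of $\Sh_\Lambda(M)$, the compactly supported summand $F_0$ is also a summand of that object, because its $!$- and $*$-extensions agree. The complementary summand is a local system. This proves \eqref{eq:split}.

The functor $m_\Lambda$ is $m$ on the first factor and zero on the second. So it preserves compact objects by Lemma \ref{lem:stabilize}, and both of its adjoints take values in $\sA$. Its dual cotwist is $S'\times\id$, which is not an equivalence.
\end{proof}

\begin{remark}
For closed $M$, Proposition \ref{prop:antipode} and Corollary \ref{cor:closed} show that $m^l_{-\Lambda}$ preserves limits in this example, although $m_{-\Lambda}$ is not spherical. So neither finiteness condition in Theorem \ref{thm:main} can be omitted. The stop is singular, and we have not tried to minimize $n_0$. We do not know whether such an example exists with $\Lambda$ smooth.
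\end{remark}

\begin{thebibliography}{99}

\bibitem{Anick} D.~Anick, \emph{Non-commutative graded algebras and their Hilbert series}, J. Algebra \textbf{78} (1982).

\bibitem{AL} R.~Anno and T.~Logvinenko, \emph{Spherical DG-functors}, J. Eur. Math. Soc. \textbf{19} (2017).

\bibitem{BD} C.~Brav and T.~Dyckerhoff, \emph{Relative Calabi--Yau structures}, Compos. Math. \textbf{155} (2019).

\bibitem{CE} H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton University Press, 1956.

\bibitem{Christ} M.~Christ, \emph{Spherical monadic adjunctions of stable infinity categories}, Int. Math. Res. Not. (2023).

\bibitem{ChristCY} M.~Christ, \emph{Relative Calabi--Yau structures and perverse schobers on surfaces}, arXiv:2311.16597.

\bibitem{Dahinden} L.~Dahinden, \emph{The Bott--Samelson theorem for positive Legendrian isotopies}, arXiv:1610.02254.

\bibitem{DKSS} T.~Dyckerhoff, M.~Kapranov, V.~Schechtman and Y.~Soibelman, \emph{Spherical adjunctions of stable $\infty$-categories and the relative S-construction}, arXiv:2106.02873.

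\bibitem{Efimov} A.~Efimov, \emph{On the homotopy finiteness of DG categories}, Russian Math. Surveys \textbf{74} (2019).

\bibitem{FLS} U.~Frauenfelder, C.~Labrousse and F.~Schlenk, \emph{Slow volume growth for Reeb flows on spherizations and contact Bott--Samelson theorems}, J. Topol. Anal. \textbf{7} (2015).

\bibitem{GY} D.~Gaitsgory and A.~Yom Din, \emph{An analog of the Deligne--Lusztig duality for $(\mathfrak g,K)$-modules}, Adv. Math. \textbf{333} (2018).

\bibitem{GKLW} S.~Ganatra, C.~Kuo, W.~Li and H.~Wu, \emph{Functors from Lagrangian correspondences for wrapped sheaf categories}, arXiv:2611.07466.

\bibitem{GPS} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. \textbf{199} (2024).

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{KPS} L.~Katzarkov, P.~Pandit and T.~Spaide, \emph{Calabi--Yau structures, spherical functors, and shifted symplectic structures}, arXiv:1701.07789.

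\bibitem{Klein} J.~Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. \textbf{319} (2001).

\bibitem{KL1} C.~Kuo and W.~Li, \emph{Spherical adjunction and Serre functor from microlocalization}, arXiv:2210.06643.

\bibitem{KL2} C.~Kuo and W.~Li, \emph{Duality and kernels in microlocal geometry}, arXiv:2405.15211.

\bibitem{KL3} C.~Kuo and W.~Li, \emph{Relative Calabi--Yau structure on microlocalization}, arXiv:2408.04085.

\bibitem{LS} O.~Lazarev and Z.~Sylvan, \emph{Prime-localized Weinstein subdomains}, Geom. Topol. \textbf{27} (2023).

\bibitem{Leavitt} W.~Leavitt, \emph{The module type of a ring}, Trans. Amer. Math. Soc. \textbf{103} (1962).

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Mostow} G.~Mostow, \emph{Covariant fiberings of Klein spaces, II}, Amer. J. Math. \textbf{84} (1962).

\bibitem{Neeman} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992).

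\bibitem{Shaul} L.~Shaul, \emph{Gorenstein symmetry can fail for noetherian rings}, arXiv:2611.32871.

\bibitem{Sylvan} Z.~Sylvan, \emph{Orlov and Viterbo functors in partially wrapped Fukaya categories}, arXiv:1908.02317.

\bibitem{Zhang} H.~Zhang, \emph{Spherical sources from derived quotients}, arXiv:2612.10166.

\end{thebibliography}

\end{document}
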